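\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\pf}[1]{\medskip\noindent{\sc #1.}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\textbf{A free boundary meeting a diffusive plane: local theory and analyticity of the contact surface}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A one-phase free boundary problem in the lower half space is coupled to a diffusion on the plane that bounds it. Caffarelli, Roquejoffre and Tomasetti constructed monotone solutions whose trace solves an obstacle problem with a H\"older continuous right-hand side. They asked whether this remains true without the global geometry of their construction.

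\noindent We prove that it does for every local minimiser of the energy, in every dimension. Near any contact point the free boundary is a graph over the plane, and the right-hand side is $C^{1,1}$.

\noindent Near a regular contact point, the free boundary is $C^\infty$ up to the plane, and meets it along a real analytic surface. The free boundary itself need not be analytic up to the plane.
\end{abstract}

\section{Introduction}
\subsection{Model and question}
Let $N\geq1$, and write $X=(x,y)$ for the points of $\RR^{N+1}_-=\RR^N\times\RR_-$. We consider nonnegative functions $u(X)$, with trace $w(x)=u(x,0)$, that satisfy
\begin{equation}\label{pb}
\left\{
\begin{array}{rll}
\Delta u=&0&\hbox{in }\{u>0\}\cap\{y<0\},\\
|\nabla u|=&1&\hbox{on }\Gamma:=\partial\{u>0\}\cap\{y<0\},\\
-\Delta w+u_y(x,0)=&0&\hbox{in }\Omega:=\{w>0\}.
\end{array}\right.
\end{equation}
The associated energy is
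\begin{equation}\label{J}
J(u)=E(u)+\int|\nabla w|^2dx,\qquad E(u)=\int\bigl(|\nabla u|^2+\un_{\{u>0\}}\bigr)dX.
\end{equation}
The question is to describe $u$ and $\Gamma$ near a point of $\partial\Omega$, when nothing is known of $u$ far from that point.

\subsection{Motivation, earlier work}
System \eqref{pb} descends from the model of Berestycki, Roquejoffre and Rossi \cite{BRR} for invasions along a road. Caffarelli and Roquejoffre \cite{CR1,CR2} studied its travelling wave version for $N=1$, and found that $\Gamma$ reaches the road like a parabola.

The closest work to ours is that of Caffarelli, Roquejoffre and Tomasetti \cite{CRT}. They impose $w\geq\varphi$, where $\varphi$ is concave, equal to $1$ on the unit ball, and positive only on a slightly larger set. They construct a solution that is monotone in $y$ and in a cone of horizontal directions, so that $\partial\Omega$ is Lipschitz (their Theorem 1.1). They then prove that $u_y(\cdot,0)$ is positive and H\"older continuous up to $\partial\Omega$ (their Theorem 1.2), and deduce that $\partial\Omega$ is $C^{1,\alpha}$. The local problem, and the validity of their Theorem 1.2 in a general setting, are left open in \cite[Section 1.2]{CRT}.

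The obstacle problem appears because a layer of thickness $h$ costs about $w^2/h+h\geq2w$ per unit area. Without monotonicity, however, the positivity set need not be a layer: a second sheet of $\Gamma$ could rise from below and touch the plane. This is the configuration that Chang-Lara and Savin \cite{CLS} studied, for a zero Dirichlet datum, by linearising to the Signorini problem. We borrow their linearisation. Here the Signorini exponent $3/2$ is exactly the one at which the bulk and surface energies balance, and this is the main difficulty.

\subsection{Main results}
We denote by $B^N_r(x)$ the balls of the plane, by $B_r^-$ the half ball $\{|X|<r,\ y<0\}$, and by $S_r^-$ the curved part of its boundary. Two classes of functions will be considered.
\begin{itemize}
\item A \emph{minimiser} is a function $0\leq u\in H^1(B_1^-)$, with $w\in H^1(B_1^N)$, that minimises $J$ among the functions that agree with it near $S_1^-$.
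\item A \emph{solution} is a Lipschitz function $u\geq0$ with $\Delta w\in L^\infty$, that satisfies the first two lines of \eqref{pb} in the viscosity sense of \cite{DS}, and the third one almost everywhere.
\end{itemize}
For $f\in C^\infty(\Omega)$, the notation $f=O_*(w^j)$ means that $|D^kf|\leq C_kw^{j-k/2}$ for all $k\geq0$.

\begin{thm}\label{t1}
Let $u$ be a minimiser, or a solution that vanishes on an open cone with vertex at the origin. Assume that $0\in\partial\Omega$. The following holds in a neighbourhood of the origin.
\begin{enumerate}
\item There is $h\in C^\infty(\Omega)$ such that $\{u>0\}=\{x\in\Omega,\ -h(x)<y\leq0\}$. In this set,
\begin{equation}\label{main}
|D^k(u-y)|\leq C_k\,w(x)^{1-k/2}\qquad(k\geq0).
\end{equation}
\item With $g=u_y(\cdot,0)$, we have
\begin{equation}\label{exp}
h=w+O_*(w^2),\qquad g=1-w-\tfrac12|\nabla w|^2+O_*(w^2).
\end{equation}
\item The functions $w$, $h$ and $g$, extended outside $\Omega$ by $0$, $0$ and $1$, are $C^{1,1}$, and
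$$\Delta w=g\,\un_{\{w>0\}}.$$
\end{enumerate}
For minimisers, the neighbourhood and the constants depend only on $N$ and on a bound for $J(u)+\|u\|_{L^2}$.
\end{thm}

Thus $\Gamma$ has no singular point near $\partial\Omega$, whatever the dimension. We call a point of $\partial\Omega$ \emph{singular} if $\{w=0\}$ has density zero there, and \emph{regular} otherwise.

\begin{thm}\label{t2}
Let $u$ be as in Theorem \ref{t1}.
\begin{enumerate}
\item Near a regular point, $\partial\Omega$ is a real analytic hypersurface, $w$, $h$ and $g$ are $C^\infty$ in $\overline\Omega$, and $u$ is $C^\infty$ in $\overline{\{u>0\}}$.
\item At a singular point $x_0$ we have $w(x_0+x)=\frac12x\cdot Ax+o(|x|^2)$, with $A\geq0$ and $\mathrm{tr}\,A=1$. The singular points where $\dim\ker A=m$ lie locally on a $C^1$ manifold of dimension $m$.
\end{enumerate}
\end{thm}

The solution of \cite{CRT} vanishes below the complement of the Lipschitz domain $\Omega$. Both theorems therefore apply to it, and its contact surface $\partial\Omega$ is analytic. The restrictions on the shape of the obstacle can also be removed.

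\begin{thm}\label{t3}
Let $\varphi\in C^2(\RR^N)$ be concave, with $\{\varphi>0\}$ bounded and nonempty. The energy $J$ on $\RR^{N+1}_-$ has a largest minimiser under the constraint $w\geq\varphi$, and for this function:
\begin{enumerate}
\item $\Omega$ is bounded and contains $\{\varphi\geq0\}$, and every point of $\partial\Omega$ is regular. So $\partial\Omega$ is a compact analytic hypersurface, and $\Gamma$ is $C^\infty$ up to it.
\item If $N=1$ and $\varphi=\lambda-x^2$ with $\lambda>0$ small, $h$ has no analytic continuation across $\partial\Omega$.
\end{enumerate}
\end{thm}

\begin{rem}\rm
Near a regular point, \eqref{exp} gives $g=1-d^2+O(d^3)$, with $d=\mathrm{dist}(x,\partial\Omega)$. Hence $C^{1,1}$ cannot be replaced by $C^2$ in Theorem \ref{t1}. The cone condition is necessary for item 1 of that theorem, and solutions do not all satisfy it. Indeed, take $N=1$ and a regular point, and add to $u$ the local Cauchy--Kovalevskaya solution of the one-phase problem that is positive below $y=-x^2$ and zero above. We make no claim on $g$ for solutions that neither minimise $J$ nor vanish on a cone.
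\end{rem}

\subsection{Organisation of the paper}
Section 2 gives the gradient bound. In Section 3 we exclude a second sheet of $\Gamma$. Section 4 contains a regularity lemma for thin layers. It is used twice: in Section 5 to prove Theorem \ref{t1}, and in Section 6 to prove Theorem \ref{t2}. The last section deals with the global problem.

\section{Comparison principle and gradient bound}
We will use four known results.

\smallskip\noindent{\bf (A)} \cite{AC,V}. A local minimiser $u\geq0$ of $E$ in an open set is a continuous viscosity solution of the one-phase problem. If $B$ is a ball in this set, with centre $X$ and radius $r$, then $|\nabla u(X)|\leq C(1+r^{-1}\sup_Bu)$. If moreover $X\in\overline{\{u>0\}}$, then $\sup_Bu\geq cr$ (nondegeneracy).

\smallskip\noindent{\bf (B)} \cite{DS,KN}, see also \cite[Section 2]{CLS}. There is $\alpha\in(0,1)$, fixed from now on, with the following property. If a viscosity solution satisfies $(y-\e)^+\leq u\leq(y+\e)^+$ in the unit ball of $\RR^{N+1}$ and $\e$ is small, then its free boundary in the ball of radius $1/2$ is a smooth graph, with $C^{1,\alpha}$ norm at most $C\e$.

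\smallskip\noindent{\bf (C)} \cite{AtC,ACS}, \cite[Chapter 9]{PSU}. Let $V\not\equiv0$ solve the Signorini problem, that is, locally minimise $\int|\nabla V|^2$ in $\RR^{N+1}_-$ under the constraint $V(\cdot,0)\geq0$. Then $V$ is $C^{1,1/2}$ up to the plane, where $V_y\geq0$ and $VV_y=0$. The frequency
$$\mathcal N(R)=\frac{R\int_{B_R^-}|\nabla V|^2}{\int_{S_R^-}V^2}=\frac R2\frac{d}{dR}\log\Bigl(R^{-N}\int_{S_R^-}V^2\Bigr)$$
is nondecreasing, and is constant only if $V$ is homogeneous. If $V$ is homogeneous of degree $\lambda\in(1,2)$, then $\lambda=3/2$ and $V$ is a positive multiple of $V_e=\mathrm{Re}\,(x\cdot e+i|y|)^{3/2}$, for some unit vector $e$.

\smallskip\noindent{\bf (D)} \cite{C77,C98,M,FGS,KN}. Let $w\geq0$ solve $\Delta w=g\un_{\{w>0\}}$, with $g\in C^{1,1}$ and $g=1$ on $\partial\Omega$. Singular points are as in item 2 of Theorem \ref{t2}. Near a regular point, $\partial\Omega$ is a $C^1$ hypersurface with $\Omega$ on one side, and $w\in C^2(\overline\Omega)$. If in addition $g\in C^{k,\beta}(\overline\Omega)$, with $k\geq1$ and $0<\beta<1$, then $\partial\Omega$ is $C^{k+1,\beta}$, and so $w\in C^{k+2,\beta}(\overline\Omega)$ by Schauder theory for $\nabla w$.

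\begin{lm}\label{comp}
Let $A\subset\{y<0\}$ be a bounded open set. Let $u,\Phi\in C(\overline A)$, where $u$ is a viscosity solution in $A$ and $\Phi$ is harmonic in $A$.
\begin{enumerate}
\item If $|\nabla\Phi|>1$ in $A$ and $\Phi\leq u$ on $\partial A$, then $\Phi\leq u$.
\item If $0<|\nabla\Phi|<1$ in $A$ and $u\leq\Phi$ on $\partial A\cap\overline{\{u>0\}}$, then $u\leq\Phi^+$.
\end{enumerate}
\end{lm}
{\sc Proof.} Otherwise $\Phi-u$ has a positive maximum $t$ in $\overline A$ (respectively, $u-\Phi$ has one in $\overline{A\cap\{u>0\}}$). By the strong maximum principle it is attained at a point of $\Gamma\cap A$. There $(\Phi-t)^+$ touches $u$ from below (respectively, $(\Phi+t)^+$ touches it from above), which the viscosity condition forbids.\qed

\begin{lm}\label{lip}
A minimiser is a solution in every smaller half ball. The bounds for $u$, $\nabla u$ and $\Delta w$ depend only on $N$, the radius, and a bound for $J(u)+\|u\|_{L^2}$.
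\end{lm}
{\sc Proof.} Competitors may change sign, since taking the positive part lowers $J$. Fix a centre on the plane, and set $a(r)=\int_{B_r^-}|\nabla u|^2$, $b(r)=\int_{B_r^N}|\nabla w|^2$. Let $\phi\in H^1_0(B_r^N)$ be such that $w+\phi$ is harmonic. The Dirichlet integral of $\phi(x)(1+y/r)^+$ is at most $Cr\int|\nabla\phi|^2$. Adding this function to $u$ and using minimality, we get for small $r$
\begin{equation}\label{camp}
\int|\nabla\phi|^2\leq Cr^{N+1}+Cr\,a(2r).
\end{equation}
Next, let $\bar u$ and $\bar w$ be the harmonic replacements of $u$ and of $(x,y)\mapsto w(x)$ in $B_r^-$. We have $\int|\nabla(u-\bar u)|^2\leq Cr^{N+1}$ and $\int|\nabla\bar w|^2\leq rb(r)$, while $\bar u-\bar w$ is harmonic and vanishes on the plane. Hence
$$(a+b)(t)\leq C\bigl((t/r)^N+r\bigr)(a+b)(2r)+Cr^{N+1}\qquad(t\leq r).$$
The usual iteration gives $(a+b)(r)\leq Cr^{N-1/2}$. By \eqref{camp} and Campanato's criterion, $w\in C^{1,1/4}$. By Morrey's criterion (with the same replacement in interior balls), $u\in C^{1/4}$ up to the plane.

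Let $v$ be the harmonic replacement of $u$ in a fixed half ball. It is Lipschitz near the interior of the flat part, and $u\leq v$. Apply Lemma \ref{comp} to $v+My-A(|x-x_0|^2-Ny^2)$ in a fixed box below $x_0$, with $A$ and then $M$ large. This bounds $u(x_0,y)$ from below, and so $|u(x,y)-w(x)|\leq C|y|$. In the ball with centre $X$ and radius $|y|/2$, either $u$ is harmonic with oscillation $O(|y|)$, or it vanishes somewhere and is $O(|y|)$. In both cases $|\nabla u(X)|\leq C$, by (A).

Finally, let $0\leq\phi\in C_c^\infty(B_1^N)$. The competitors $u\pm(t\phi+y)^+$ change $E$ by at most $Ct\int\phi$, so $|\int\nabla w\cdot\nabla\phi|\leq C\int\phi$. Thus $\Delta w$ is bounded. The last line of \eqref{pb} is the Euler--Lagrange equation near the points where $w>0$.\qed

For any solution, the Harnack inequality and the gradient estimate in the ball of radius $\sqrt{w(x)}$ give $|\nabla w|\leq C\sqrt w$. From now on, $K\geq1$ is a bound for $u$, $|\nabla u|$, $|\Delta w|$ and $|\nabla\sqrt w|$ in $B^-_{1/2}$.

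\section{The positivity set is thin near a contact point}
Fix $\e_0=1/(100N)$. We say that $u$ is \emph{thin at scale $\rho$} if $u\leq\e_0\rho$ in $B^N_{2\rho}\times[-\rho,0]$, and $u=0$ in the part of this cylinder where $y\leq-\e_0\rho$. The purpose of this section is the following statement.

\begin{prop}\label{thin}
Let $u$ be a minimiser, or a solution vanishing on an open cone with vertex $0$. If $w(0)=0$, then $u$ is thin at arbitrarily small scales.
\end{prop}

Until the end of the proof of Lemma \ref{gamma}, $u$ is a minimiser with $w(0)=0$. Set
$$u_r(X)=\frac{u(rX)}r,\qquad\omega_r(x)=\frac{w(rx)}{r^2}.$$
The trace of $u_r$ is $r\omega_r$, and the family $(\omega_r)$ is precompact in $C^{1,\alpha}_{loc}$. Its limits satisfy $0\leq\omega\leq K^2|x|^2$. By comparison with the torsion function of a ball,
\begin{equation}\label{hopf}
\hbox{no limit $\omega$ satisfies $\Delta\omega\leq-\tfrac12$ in an open ball $B$ such that $0\in\overline B$.}
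\end{equation}
All our contradictions will come from \eqref{hopf}.

\begin{lm}\label{blow}
Let $W(r)=r^{-N-1}E(u;B_r^-)-r^{-N-2}\int_{S_r^-}u^2$. Then $W(r)+Cr$ is nondecreasing, and every limit of $u_r$ as $r\to0$ is $a|y|$, with $a=0$ or $a\geq1$.
\end{lm}
{\sc Proof.} Let $z$ be the $1$-homogeneous extension of $u|_{S_r^-}$. The identity of Weiss \cite{W1} reads
$$W'(r)=\frac{N+1}{r^{N+2}}\bigl(E(z;B_r^-)-E(u;B_r^-)\bigr)+\frac1{r^{N+1}}\int_{S_r^-}\Bigl(\partial_\nu u-\frac ur\Bigr)^2.$$
The trace of $z$ has gradient $O(r)$, so $E(u;B_r^-)\leq E(z;B_r^-)+Cr^{N+2}$. This gives the monotonicity, and the homogeneity of any limit $u_0$. Now $u_0$ vanishes on the plane and is harmonic where positive, so its Rayleigh quotient on $S_1^-$ is $N$, unless $u_0=0$. This is the first Dirichlet eigenvalue, hence $u_0=a|y|$.

The function $u_0$ minimises $E$ among Lipschitz functions with zero trace. Indeed, a competitor $v\geq0$ gives the competitor $\max(v,r\omega_r+y)$ for $u_r$, which has the correct trace and can be interpolated with $u_r$ in a thin shell. For $\phi\geq0$, the choice $v=a(|y|-t\phi)^+$ changes $E$ by $(a^2-1)t\int\phi(x,0)dx+O(t^2)$ when $a>0$. So $a\geq1$ in that case.\qed

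We have to exclude $a\geq1$. Given $r_n\to0$ and $\e_n>0$, we write
$$u_n=u_{r_n}=|y|-\e_nV_n,\qquad\omega_n=\omega_{r_n}.$$
In the next two lemmas, $(V_n)$ is uniformly bounded on bounded sets and converges to $V$ locally uniformly in $\{y<0\}$, and $\omega_n\to\omega$ in $C^1_{loc}$.

\begin{lm}\label{bar}
Assume that $u_n\to a|y|$ with $a\geq1$.
\begin{enumerate}
\item If $V\leq\eta-3c|y|$ in $B^N_{2\sigma}(\bar x)\times(-\sigma,0)$, with $\eta\geq0$ and $c,\sigma>0$, then there is $d>0$ such that $V_n\leq\eta$ in $B^N_\sigma(\bar x)\times(-d,0)$ for large $n$.
\item There is no open ball $B$ with $0\in\overline B$ such that every $\bar x\in B$ satisfies this assumption with $\eta=0$ and some $c,\sigma>0$.
\end{enumerate}
\end{lm}
{\sc Proof.} Let $M$ bound $|V_n|$. Set $A=(M+1)/\sigma^2$, and choose $d<\sigma$ with $ANd\leq c$ and $2cd\leq1$. For $x_0\in B_\sigma^N(\bar x)$, consider
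$$\beta=\eta-c|y|+A(|x-x_0|^2-Ny^2)\quad\hbox{in }B^N_\sigma(x_0)\times(-d,0).$$
We have $\beta\geq0\geq V_n$ on the top and $\beta\geq M$ on the side. On the bottom, $\beta\geq\eta-2cd\geq V_n$ for large $n$. The function $|y|-\e_n\beta$ is harmonic and its $y$-derivative is less than $-1$. By Lemma \ref{comp} it lies below $u_n$, which proves item 1.

If $\eta=0$, then $u_n\geq|y|$ near $(\bar x,0)$. So $u_n$ is harmonic there, and converges to $a|y|$ in $C^1$ up to the plane. Nonnegative perturbations do not change the measure term, so minimality gives $\Delta\omega_n\leq\partial_yu_n(\cdot,0)\to-a$. Item 2 follows from \eqref{hopf}.\qed

Taking $\e_n=1$ in item 2 already excludes $a>1$. For $a=1$ we need the next order of the energy. Set $\kappa_n=r_n/\e_n^2$. For $U\geq0$ with trace $r_n\tilde\omega$, define
$$I_n(U;R)=\frac1{\e_n^2}\int_{B_R^-\cap\{U>0\}}|\nabla(U+y)|^2+\kappa_n\int_{B_R^N}\bigl(|\nabla\tilde\omega|^2-2\tilde\omega\bigr).$$
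Since $|\nabla U|^2+1=|\nabla(U+y)|^2-2U_y$, the function $u_n$ minimises $I_n$. The limit will be
$$I(V,\omega;R)=\int_{B_R^-}|\nabla V|^2+\kappa\int_{B_R^N}\bigl(|\nabla\omega|^2-2\omega+4\omega\un_{\{V(\cdot,0)>0\}}\bigr).$$
The last term is the cost of the layer that stays attached to the plane where a gap opens.

\begin{lm}\label{gamma}
Assume that $\e_n\to0$ and $\kappa_n\to\kappa<\infty$. Then $V$ is harmonic, lies in $H^1(B_R^-)$ for every $R$, and has a nonnegative trace. We have $I_n(u_n;R)\to I(V,\omega;R)$. Moreover,
$$I(V,\omega;R)\leq I(\tilde V,\tilde\omega;R)$$
for every pair that agrees with $(V,\omega)$ near $\{|X|=R\}$, where $\tilde V\in H^1\cap L^\infty$ has a nonnegative trace and $\tilde\omega\geq0$ is Lipschitz.
\end{lm}
{\sc Proof.} On compact subsets of $\{y<0\}$, $u_n$ is positive for large $n$, so $V$ is harmonic and the convergence is smooth. The function $-V_n$ is subharmonic, with trace $r_n\omega_n/\e_n\to0$. Thus, on bounded sets,
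\begin{equation}\label{below}
V_n\geq-C|y|-o(1).
\end{equation}

\noindent\emph{Construction of competitors.} Extend $(\tilde V,\tilde\omega)$ by $(V,\omega)$ outside $B_R^-$. Interpolate $\tilde\omega$ and $\omega_n$ in the region where $\tilde\omega=\omega$. This gives $\tilde\omega_n\geq0$, equal to $\omega_n$ outside $B_R^N$, and converging to $\tilde\omega$ in Lipschitz norm. Fix $\sigma\in(0,1]$, let $A=B^-_{R+\sigma}\setminus B_R^-$ and $\phi=(|X|-R)^+/\sigma$, and set
$$p^\pm=|y|-\e_n\tilde V\pm\e_nM\phi+r_n\tilde\omega_n,\qquad p^0=r_n\tilde\omega_n+(1+K\phi)y,$$
$$U_n=\max\bigl\{0,\ p^0,\ \min\bigl(p^+,\max(p^-,u_n)\bigr)\bigr\}.$$
For a large fixed $M$, we have $p^-\leq u_n\leq p^+$ and $p^0\leq u_n$ on $S^-_{R+\sigma}$, so $U_n=u_n$ there. On the plane, the third entry of the maximum is at most $r_n\tilde\omega_n$, so this is the trace of $U_n$. Hence $I_n(u_n;R+\sigma)\leq I_n(U_n;R+\sigma)$. The surface energies outside $B^N_R$ cancel, and the energy of $U_n$ on $A\cap\{U_n=u_n\}$ is at most that of $u_n$ on $A$. Therefore
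\begin{equation}\label{glue}
I_n(u_n;R)\leq I_n(U_n;R)+\frac1{\e_n^2}\int_{A\cap\{0<U_n\neq u_n\}}|\nabla(U_n+y)|^2.
\end{equation}
The set $\{p^0>0\}$ has height $O(r_n)$, so its part in $A$ contributes at most $C\sigma$ for large $n$.

We first use this construction with $\tilde V=0$ everywhere, $\tilde\omega_n=\omega_n$ and $\sigma=1$. It shows that $I_n(u_n;R)$ is bounded. So $V\in H^1(B_R^-)$, and its trace is nonnegative by \eqref{below}.

\smallskip\noindent\emph{Upper bound.} Return to a general pair. The part of $A$ where $u_n\notin[p^-,p^+]$ is contained in $\{|V_n-V+r_n\omega_n/\e_n|>M\phi\}$, whose measure tends to $0$. The last term in \eqref{glue} is thus at most $C\sigma+o(1)$. In $B_R^-$ we have $p^+=p^-$, and the set $\{U_n=p^+>0\}$ contributes at most $\int|\nabla\tilde V|^2+o(1)$.

On the set $\{U_n=p^0>0\}\cap B_R^-$ the energy density is $(4+o(1))/\e_n^2$, and
$$|y|<r_n\tilde\omega_n(x),\qquad2|y|\leq\e_n\tilde V(x,y).$$
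For almost every $x$ such that $\tilde V(x,0)=0$, the Cauchy--Schwarz inequality then gives $4|y|\leq\e_n^2\int_{-Cr_n}^0\tilde V_y^2\,dy=o(\e_n^2)$. By dominated convergence, this set contributes at most $4\kappa\int\tilde\omega\un_{\{\tilde V(\cdot,0)>0\}}+o(1)$. Letting $\sigma\to0$, we obtain $\limsup I_n(u_n;R)\leq I(\tilde V,\tilde\omega;R)$.

\smallskip\noindent\emph{Lower bound.} Fix $d>0$. The bulk energy converges in $\{y<-d\}$. Above this level, consider
$$e_n(x)=\e_n^{-2}\int_{-d}^0\un_{\{u_n>0\}}(\partial_yu_n+1)^2dy.$$
If $u_n(x,\cdot)$ vanishes in $[-d,0]$, integrate $(t+1)^2\geq4t$ upwards from its highest zero to get $e_n\geq4\kappa_n\omega_n$. If not, $e_n\geq(V_n(x,0)-V_n(x,-d))^2/d$. Hence
$$\liminf e_n(x)\geq\min\bigl(4\kappa\omega(x),\,V(x,-d)^2/d\bigr).$$
Apply Fatou's lemma and let $d\to0$ to get $\liminf I_n(u_n;R)\geq I(V,\omega;R)$. The two bounds prove the lemma.\qed

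When $\kappa>0$, there is no sign condition on $V_y$ where $V$ vanishes. The next lemma recovers it in degree $3/2$. It rests on the frequency gap in (C); for other links between such gaps and the sign of energies on the sphere, see \cite{CSV}.

\begin{lm}\label{sphere}
Let $V$ be harmonic in $\RR^{N+1}_-$, homogeneous of degree $3/2$, and $H^1$ up to the plane, with a nonnegative trace. Set $S=S_1^-$ and $\Lambda_*=\frac32(N+\frac12)$. If $\int_S|\nabla_SV|^2=\Lambda_*\int_SV^2$, then $V=cV_e$ with $c\geq0$.
\end{lm}
{\sc Proof.} For $\Lambda>N$, let $Q_\Lambda(\phi)=\int_S|\nabla_S\phi|^2-\Lambda\phi^2$, and use the same letter for the bilinear form. Let $\phi_1=c_N|y|$ be the normalised first Dirichlet eigenfunction, so that $Q_\Lambda(\phi_1)=N-\Lambda<0$. Consider the convex cone
$$\mathcal K=\Bigl\{\phi\in H^1(S):\ \int_S\phi\phi_1=0,\ \ \phi\geq0\hbox{ on }\partial S\Bigr\}.$$
For $\phi\in\mathcal K$, Green's formula gives $Q_\Lambda(\phi,\phi_1)=-c_N\int_{\partial S}\phi$. Therefore
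$$\tilde Q_\Lambda(\phi):=\max_{t\in\RR}Q_\Lambda(\phi+t\phi_1)=Q_\Lambda(\phi)+\frac{c_N^2}{\Lambda-N}\Bigl(\int_{\partial S}\phi\Bigr)^2.$$
Let $m(\Lambda)$ be the minimum of $\tilde Q_\Lambda$ over the elements of $\mathcal K$ with unit $L^2$ norm. It is attained, and is continuous in $\Lambda$. It is positive for $\Lambda$ close to $N$. Otherwise a limit of minimisers would have unit norm, zero trace and Rayleigh quotient at most $N$, while being orthogonal to $\phi_1$.

Suppose that $m(\Lambda)=0$, with $\Lambda=\lambda(\lambda+N-1)$ and $\lambda>1$. Let $\phi$ be a minimiser, and $\Phi=\phi+t\phi_1$ with the maximising $t$. Then $Q_\Lambda(\Phi)=Q_\Lambda(\Phi,\phi_1)=0$. As $\tilde Q_\Lambda$ is nonnegative on $\mathcal K$ and vanishes at $\phi$, we have $Q_\Lambda(\Phi,\psi)\geq0$ for $\psi\in\mathcal K$, hence for every $\psi$ that is nonnegative on $\partial S$. This says that the $\lambda$-homogeneous extension of $\Phi$ solves the Signorini problem. By (C), $m$ does not vanish in $(N,\Lambda_*)$. So $m(\Lambda_*)\geq0$.

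Since $V$ is harmonic, $Q_{\Lambda_*}(V,\phi_1)=0$. Writing $V=\phi+t\phi_1$ on $S$ with $\phi\in\mathcal K$, we get $\tilde Q_{\Lambda_*}(\phi)=Q_{\Lambda_*}(V)=0$. If $V\not\equiv0$, then $\phi\not\equiv0$, so $m(\Lambda_*)=0$ and $\phi$ is a multiple of a minimiser. Thus $V$ solves the Signorini problem, and (C) concludes.\qed

\pf{Proof of Proposition \ref{thin}} Let first $u$ be a minimiser. By nondegeneracy, it is enough to show that $0$ is a limit of $u_r$. If it is not, Lemmas \ref{blow} and \ref{bar} show that $u_r\to|y|$. In other words,
$$\e(r):=\sup_{B_r^-}\bigl|u-|y|\bigr|=o(r).$$

\noindent\emph{Case 1: $r^{-3/2}\e(r)$ is unbounded.} Let $r_n$ maximise this quantity on $[1/n,1/2]$, and take $\e_n=\e(r_n)/r_n$. Then $r_n$, $\e_n$ and $\kappa_n$ tend to $0$, and
$$\sup_{B_1^-}|V_n|=1,\qquad\sup_{B_R^-}|V_n|\leq R^{3/2}\quad(1\leq R\leq1/(2r_n)).$$
By Lemma \ref{gamma}, a limit $V$ solves the Signorini problem. It is not zero: otherwise \eqref{below} and item 1 of Lemma \ref{bar}, with $\eta$ arbitrarily small, would give $V_n\to0$ uniformly in $B_1^-$. Its growth implies $\mathcal N\leq3/2$.

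We have $W(0^+)=|B_1^-|$, and an integration by parts gives
$$R^{N+1}\bigl(W(Rr_n)-|B_1^-|\bigr)=\int_{B_R^-\cap\{u_n>0\}}|\nabla(u_n+y)|^2-\frac{\e_n^2}R\int_{S_R^-}V_n^2-2r_n\int_{B_R^N}\omega_n.$$
By Lemma \ref{blow}, the left-hand side is at least $-C_Rr_n$. Dividing by $\e_n^2$ and using the convergence of the energies, we find $\mathcal N\geq1$. Hence $V(0)=0$, and so $\nabla_xV(0)=0$.

If $V_y(0)>0$, then $V(\cdot,0)=0$ and $V\leq-c|y|$ near the origin. If $V_y(0)=0$, then $V=O(|X|^{3/2})$, so $\mathcal N\equiv3/2$ and $V=cV_e$ with $c>0$. In this case $V=0$ and $V_y>0$ on the half plane $\{x\cdot e<0,\ y=0\}$. Both alternatives contradict item 2 of Lemma \ref{bar}.

\smallskip\noindent\emph{Case 2: $\e(r)\leq Cr^{3/2}$.} Take any $r_n\to0$ and $\e_n=\sqrt{r_n}$, so that $\kappa=1$. Let $\mathcal Z$ be the set of all limit pairs $(V,\omega)$ so obtained. They satisfy $|V|\leq C|X|^{3/2}$. The set $\mathcal Z$ is closed under local uniform convergence, and invariant under
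\begin{equation}\label{resc}
(V,\omega)\mapsto\bigl(R^{-3/2}V(R\,\cdot),\,R^{-2}\omega(R\,\cdot)\bigr).
\end{equation}
For $(V,\omega)\in\mathcal Z$, we combine the Weiss energies of \cite{GP} and \cite{W2} into
$$\mathcal W(R)=\frac{I(V,\omega;R)}{R^{N+2}}-\frac1{R^{N+3}}\Bigl(\frac32\int_{S_R^-}V^2+2\int_{\partial B_R^N}\omega^2\Bigr).$$
Let $\tilde V$ and $\tilde\omega$ be the homogeneous extensions, of degrees $3/2$ and $2$, of the values on $\{|X|=R\}$. For almost every $R$, differentiation gives
\begin{align*}
\mathcal W'(R)={}&\frac{N+2}{R^{N+3}}\bigl(I(\tilde V,\tilde\omega;R)-I(V,\omega;R)\bigr)\\
&+\frac1{R^{N+4}}\Bigl(\int_{S_R^-}\bigl(X\cdot\nabla V-\tfrac32V\bigr)^2+\int_{\partial B_R^N}(x\cdot\nabla\omega-2\omega)^2\Bigr).
\end{align*}
The first term is nonnegative by Lemma \ref{gamma}, and $\mathcal W$ is bounded below by the growth bounds. So the limits of \eqref{resc} as $R\to0$ are homogeneous, and we may choose $(V,\omega)\in\mathcal Z$ homogeneous.

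The variations $(1+t\zeta(|X|))V$ preserve the positivity set of the trace. Hence $\int\nabla V\cdot\nabla(\zeta V)=0$, which by homogeneity is the identity required in Lemma \ref{sphere}. So $V=cV_e$ with $c\geq0$, and its trace vanishes in $\{x\cdot e<0\}$. Nonnegative variations of $\omega$ in this half space give $\Delta\omega\leq-1$ there, contradicting \eqref{hopf}. This settles the case of minimisers.

\smallskip Let now $u$ be a solution vanishing on a cone. A limit $u_0$ of $u_r$ is Lipschitz and subharmonic, and vanishes on the plane and on the cone. Let $L$ be the least constant such that $u_0\leq L|y|$. The maximum principle in $B_R^-$ and the Hopf lemma give $u_0\leq(1-c)L|y|$ in $B^-_{R/2}$, with $c>0$ independent of $R$. So $L=0$, and $u_r\to0$.

Fix a small $\sigma>0$, and let $r$ be small. Suppose that $u_r$ vanishes in a ball of radius $\sigma$ centred in $\mathcal O=B_4^-\cap\{y<-3\sigma\}$. Then $u_r$ lies below a radial harmonic function of slope less than $1$ in the surrounding annulus, so the closed ball does not meet the free boundary. The set of such centres is therefore open and closed in $\mathcal O$, and it is nonempty because of the cone. Hence $u_r=0$ in $\mathcal O$, and $u$ is thin at scale $r$.\qed

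\section{Tangential analyticity in a thin layer}
We will straighten the layer $\{u>0\}$ in two ways. Both lead to an energy of the form
$$\cE(\Psi)=\ell\int_{\cC}m\,F\,dxdy+\int_{H_2}m\,G\,dx,\qquad\cC=\{x\in H_2,\ -\tau(x)<y<0\},$$
where $\ell>0$, $H_2=H\cap B_2^N$, and $G$ is evaluated at $y=0$. The two settings are the following.

\smallskip\noindent{\bf (I)} $H=\RR^N$, $m=1$, $\tau$ is constant, $\Psi^0=1$, and, for some $r\in(0,1)$,
$$F=\frac{\Psi_y^2+\Psi^2|\nabla_x\Psi|^2}{\Psi+y\Psi_y},\qquad G=|\nabla_x\Psi|^2+2r^2\Psi.$$
All the directions of the plane are called tangential.

\smallskip\noindent{\bf (II)} $H=\{x=(x',z):z>0\}$, $m=z^2$, $\tau=\ell z^2/2$, $\Psi^0=z$, and
$$F=\frac{1+|\nabla_{x'}\Psi|^2+\Psi_y^2}{\Psi_z},\qquad G=\frac{1+|\nabla_{x'}\Psi|^2}{\Psi_z}+\Psi_z.$$
The directions of $x'$ are called tangential.

\smallskip Test functions are smooth, and vanish near $\{|x|=2\}$ and near $\partial H$. With the cells $\cC_{x_0}=\cC\cap\{|x-x_0|<\tau(x_0)\}$, we define
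$$\|f\|_*=\sup_\cC|f|+\sup_{x_0}\tau(x_0)^\alpha[f]_{C^\alpha(\cC_{x_0})},\qquad\|\psi\|=\|\psi\|_*+\|\nabla\psi\|_*+\|\psi(\cdot,0)\|_{C^{1,\alpha}(H_2)}.$$
Note that $\|\cdot\|_*$ is an algebra norm.

\begin{lm}\label{an}
There are $\e_1,C>0$, depending only on $N$, with the following property. Let $\Psi$ be a critical point of $\cE$, all of whose tangential derivatives have finite norm $\|\cdot\|$. If $\ell$, $\sup\tau$ and $\|\Psi-\Psi^0\|$ are at most $\e_1$, then for every tangential unit vector $e$ and every $k\geq0$,
$$|\nabla\partial_e^k\Psi|\leq C^{k+1}k!\quad\hbox{in }\cC\cap\{|x|<1/2\}.$$
\end{lm}
{\sc Proof.} Let $\mathcal X$ be the space of functions of finite norm $\|\cdot\|$ that vanish for $|x|\geq1$. Let $\mathcal Y$ be the space of linear forms
\begin{equation}\label{form}
\eta\mapsto\ell\int_\cC m(\mathbf f\cdot\nabla\eta+f_0\eta)+\int_{H_2}m(\mathbf k\cdot\nabla_x\eta+k_0\eta),
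\end{equation}
normed by the infimum of $\mathcal D=\|\mathbf f\|_*+\|f_0\|_\infty+\|\mathbf k\|_{C^\alpha}+\|k_0\|_\infty$ over all representations. Let $\mathcal L\psi$ be the form given by $\mathbf f=\nabla\psi$, $\mathbf k=\nabla_x\psi$ and $f_0=k_0=0$. We claim that
\begin{equation}\label{lin}
\|\psi\|\leq C\|\mathcal L\psi\|_{\mathcal Y}\qquad(\psi\in\mathcal X).
\end{equation}

\noindent\emph{Step 1: a flat strip.} Let $\Sigma_R=B_R^N\times(-1,0)$. Suppose that $\psi\in C^{1,\alpha}(\overline{\Sigma_R})$ satisfies $\int\nabla\psi\cdot\nabla\eta=\int\mathbf f\cdot\nabla\eta+f_0\eta$ for all $\eta$ vanishing on the top and on the side. For every $\e>0$ there are $R$ and $C$ such that
$$\|\nabla\psi\|_{C^\alpha(\Sigma_2)}\leq\e\|\nabla\psi\|_{L^\infty(\Sigma_R)}+C\bigl(\|\mathbf f\|_{C^\alpha}+\|f_0\|_\infty+\|\nabla_x\psi(\cdot,0)\|_{C^\alpha}\bigr).$$
This is a compactness argument, as in \cite{S}. Take counterexamples for $R=C=n$, with left-hand side $1$ and $\psi(0)=0$. They converge to a bounded harmonic function in the whole strip, with zero Dirichlet data on the top and zero Neumann data on the bottom. It vanishes, by reflection and Liouville's theorem. The Schauder estimates in $\Sigma_3$ then make the left-hand side tend to $0$, a contradiction.

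\smallskip\noindent\emph{Step 2: the bulk.} Let $\mathcal L\psi$ be equal to \eqref{form}. Dilate by $1/\tau(x_0)$ around a point $x_0$ with $|x_0|\leq3/2$, flatten the bottom, and divide by $m(x_0)$. On $\Sigma_R$, the coefficients of the equation differ from the identity by at most $C_R\ell$ in $C^\alpha$. We move this error into $\mathbf f$, apply Step 1, and take the supremum over $x_0$. Choosing $\e$ and then $\e_1$ small, we obtain
\begin{equation}\label{bulk}
\|\nabla\psi\|_*\leq C\bigl(\mathcal D+\|\nabla_x\psi(\cdot,0)\|_{C^\alpha}\bigr).
\end{equation}

\noindent\emph{Step 3: the plane.} Multiply a test function $\eta(x)$ by a cut-off concentrating at $y=0$. In the limit,
$$\int_{H_2}m\nabla_x\psi\cdot\nabla\eta=\int_{H_2}m(\mathbf k\cdot\nabla\eta+\tilde k_0\eta),\qquad\tilde k_0=k_0-\ell(\nabla\psi-\mathbf f)\cdot e_y.$$
We deduce that
\begin{equation}\label{surf}
\|\psi(\cdot,0)\|_{C^{1,\alpha}}\leq C\bigl(\mathcal D+\ell\|\nabla\psi\|_*\bigr).
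\end{equation}
In setting (I) this is the Schauder estimate, the $L^2$ norm of the compactly supported function $\psi(\cdot,0)$ being controlled by the energy estimate. In setting (II), write $z=|Z|$ with $Z\in\RR^3$. The equation becomes a Poisson equation in $\RR^{N+2}$, the axis $\{Z=0\}$ being removable for Lipschitz functions. Choose $\psi_0$ with $\partial_z\psi_0=\mathbf k\cdot e_z$ on $\{z=0\}$ and $\|\psi_0\|_{C^{1,\alpha}}\leq C\|\mathbf k\|_{C^\alpha}$. Then $\mathbf k-\nabla\psi_0$ lifts to a $C^\alpha$ field on $\RR^{N+2}$, and the same estimate applies to $\psi-\psi_0$. For small $\ell$, \eqref{bulk} and \eqref{surf} give \eqref{lin}.

\smallskip\noindent\emph{Step 4: the nonlinear problem.} At $\Psi^0$ and $y=0$, the Hessians of $F$ and $G$ are the quadratic forms $2|\nabla\psi|^2$ and $2|\nabla_x\psi|^2$. So $D^2\cE(\Psi)-2\mathcal L$ has norm $O(\e_1)$ from $\mathcal X$ to $\mathcal Y$, and \eqref{lin} holds for $D^2\cE(\Psi)$.

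We now use the parameter method of Angenent \cite{An}, which was applied to thin obstacles in \cite{KRS}. Fix $\chi\in C_c^\infty(B_1^N)$ equal to $1$ on $B^N_{1/2}$. For small real $a$, the map $T_a(x,y)=(x+a\chi(x)e,y)$ preserves $\cC$, $m$ and $\tau$. Hence $\Psi\circ T_a$ is a critical point of $\cE_a(\Phi)=\cE(\Phi\circ T_a^{-1})$. After a change of variables, the integrands of $\cE_a$ are rational in $a$, $\Phi$ and $\nabla\Phi$, with denominators close to $1$. By the algebra property,
$$\mathcal F(a,\psi)=D\cE_a(\Psi+\psi)\in\mathcal Y$$
is holomorphic and bounded on a ball of the complexification of $\RR\times\mathcal X$. The radius and the bound depend only on $N$.

The curve $\psi_a=\Psi\circ T_a-\Psi$ is $C^\infty$ in $\mathcal X$, because the tangential derivatives of $\Psi$ have finite norm. Its Taylor coefficients at $0$ are $\psi^{(k)}=\chi^k\partial_e^k\Psi/k!$, for $k\geq1$. Expand the identity $\mathcal F(a,\psi_a)=0$ in powers of $a$, and use \eqref{lin} for $D_\psi\mathcal F(0,0)=D^2\cE(\Psi)$. By induction $\|\psi^{(k)}\|\leq t_k$, where $t(a)=\sum_{k\geq1}t_ka^k$ solves
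$$t=C\sum_{(i,j)\neq(0,0),(0,1)}(Ca)^i(Ct)^j.$$
This series converges by the analytic implicit function theorem. So $t_k\leq C^k$ for a larger $C$, which proves the lemma.\qed

By polarisation, the same bounds hold for mixed tangential derivatives, with a larger constant.

\section{Optimal regularity of the vertical derivative}
\begin{prop}\label{layer}
Let $u$ be a solution that is thin at a scale $\rho\leq1/(16K^2)$. There is $\delta_0>0$, depending only on $N$, $K$ and $\rho$, such that items 1 and 2 of Theorem \ref{t1} hold in $\{|x|<\rho/2,\ w(x)<\delta_0^2\}\times[-\rho,0]$. The constants depend only on $N$ and $K$.
\end{prop}
{\sc Proof.} \emph{Step 1: the thickness.} Let $x_0\in B_\rho^N$. In $B^N_\rho(x_0)\times(-2\e_0\rho,0)$, consider the harmonic function
$$\Phi=2w(x_0)+\frac y2+\frac1{8\rho}\bigl(|x-x_0|^2-Ny^2\bigr).$$
It satisfies $0<|\nabla\Phi|<1$. On the top, $w\leq2w(x_0)+2K^2|x-x_0|^2\leq\Phi$. On the side, $u\leq\e_0\rho\leq\Phi$. Near the bottom, $u=0$. Lemma \ref{comp} gives
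\begin{equation}\label{crude}
u(x,y)\leq\bigl(2w(x)+y/2\bigr)^+\quad\hbox{in }B_\rho^N\times[-\rho,0].
\end{equation}

\noindent\emph{Step 2: flatness at scale $w$.} Let $|x_0|<3\rho/4$, with $\delta=\sqrt{w(x_0)}$ positive and small. Set $U(\xi,\zeta)=\delta^{-2}u(x_0+\delta^2\xi,\delta^2\zeta)$. With $A=K+K^2$, we have $|U(\xi,0)-1|\leq A\delta(1+|\xi|^2)$. In the box $\{A\delta|\xi|^2<20,\ -9<\zeta<0\}$ we have $U(\xi,0)\leq2$. By \eqref{crude}, $U\leq4$ in this box, and $U=0$ for $\zeta\leq-8$. Consider
$$\Phi^\pm=1+\zeta\pm A\delta\bigl(1+|\xi|^2-N\zeta^2-(18N+81)\zeta\bigr).$$
These functions are harmonic. For small $\delta$ we have $\Phi^-_\zeta>1$ and
$$0<|\nabla\Phi^+|^2\leq(1-81A\delta)^2+80A\delta<1.$$
On the top, $\Phi^-\leq U\leq\Phi^+$. On the side $\Phi^+\geq12$, and $\Phi^-<0$ on the side and on the bottom. Lemma \ref{comp} gives
$$(1+\zeta-C\delta)^+\leq U\leq(1+\zeta+C\delta)^+\qquad(|\xi|\leq3).$$
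By (B), the free boundary of $U$ over $\{|\xi|\leq2\}$ is a smooth graph, $C\delta$-close to $\{\zeta=-1\}$ in $C^{1,\alpha}$. The $W^{2,p}$ estimates for $w$ in $B_\delta^N(x_0)$ show that $U(\cdot,0)$ is $C\delta$-close to $1$ in $C^{1,\alpha}(B_3^N)$. Schauder theory then gives
\begin{equation}\label{cell}
\|U-1-\zeta\|_{C^{1,\alpha}(\{U>0,\ |\xi|<1\})}\leq C\delta.
\end{equation}
So $\{u>0\}$ is the layer $\{-h<y\leq0\}$. The function $u$ is smooth up to $\Gamma$, and up to $\Omega$ by iterating the equation $\Delta w=u_y$.

\smallskip\noindent\emph{Step 3: horizontal derivatives at scale $\sqrt w$.} Set $v=u-y$. By \eqref{cell}, the quantity $s=-y/v$ increases from $0$ to $1$ as one goes down a vertical segment of the layer. We can therefore write $v=P(x,s)$ and $y=-sP(x,s)$. Then $P(x,0)=w$, $P(x,1)=h$, and
\begin{equation}\label{polar}
v_y=-\frac{P_s}{P+sP_s},\qquad\nabla_xv=\frac{P\nabla_xP}{P+sP_s}.
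\end{equation}
Integrating $|\nabla u|^2+1=|\nabla v|^2+2u_y$ over the layer, we find
\begin{equation}\label{Jv}
J(u)=\int_{\{u>0\}}|\nabla v|^2+\int\bigl(|\nabla w|^2+2w\bigr),\qquad|\nabla v|^2dy=\frac{P_s^2+P^2|\nabla_xP|^2}{P+sP_s}\,ds.
\end{equation}
As $u$ solves \eqref{pb} classically, $J$ is stationary under smooth deformations of the layer and of $u$. So $P$ is a critical point of \eqref{Jv}, with no constraint at $s=0$ or $s=1$.

Fix a small $r>0$, and set
$$\ell=r\delta,\qquad\tau=\delta/r,\qquad\Psi(\xi,\zeta)=\delta^{-2}P(x_0+\ell\xi,-\zeta/\tau).$$
The energy becomes $\ell^N\tau^2\cE(\Psi)$, in setting (I). Estimate \eqref{cell}, used at all the points of $B^N_{2\ell}(x_0)$, and the $W^{2,p}$ estimates for $w$ give $\|\Psi-1\|\leq Cr$ when $\delta\leq r$. Choose $r$, and then $\delta_0$, so that Lemma \ref{an} applies. Scaling back,
\begin{equation}\label{P}
|D_x^kP|\leq C_kw^{1-k/2},\qquad|D_x^kP_s|\leq C_kw^{(3-k)/2}.
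\end{equation}

\noindent\emph{Step 4: all derivatives.} Let $\mathcal S^j$ be the class of functions $f$ on the layer such that, at fixed $s$, $|D_x^k[f(x,-sP)]|\leq C_kw^{(j-k)/2}$ for all $k$. By \eqref{polar} and \eqref{P}, $\nabla v\in\mathcal S^1$ and $b:=s\nabla_xP\in\mathcal S^0$. The fields $T_i=\partial_i-b_i\partial_y$ map $\mathcal S^j$ into $\mathcal S^{j-1}$. If $f$ is harmonic, then
$$(1+|b|^2)f_{yy}=-\sum_i(T_if_i+b_iT_if_y),\qquad f_{iy}=T_if_y+b_if_{yy},\qquad f_{ij}=T_if_j+b_if_{jy}.$$
So $\nabla f\in\mathcal S^j$ implies $D^2f\in\mathcal S^{j-1}$. By induction $D^kv\in\mathcal S^{2-k}$, which proves \eqref{main}.

\smallskip\noindent\emph{Step 5: the expansions.} We now know that $w$ and $h$ are $O_*(w)$. Let $\partial^\beta$ be a derivative of order $0$ or $1$, and let $n+|\beta|\geq2$. Taylor's formula with integral remainder and \eqref{main} give
\begin{equation}\label{taylor}
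\partial^\beta u(x,-h)=\sum_{j<n}\frac{(-h)^j}{j!}\,\partial_y^j\partial^\beta u(x,0)+O_*\bigl(w^{1+(n-|\beta|)/2}\bigr).
\end{equation}
On the plane, since $\Delta u=0$ and $\Delta w=g$, we have for $j\geq1$
\begin{equation}\label{traces}
\partial_y^{2j}u=-(-\Delta)^{j-1}g,\qquad\partial_y^{2j+1}u=(-\Delta)^jg.
\end{equation}
On $\Gamma$, we have
\begin{equation}\label{fb}
u=0,\qquad u_y=\sqrt{1-|\nabla_xu|^2}.
\end{equation}
Thus $u_y(x,-h)=1+O_*(w)$, and \eqref{taylor} with $n=1$ gives $g=1+O_*(w)$. With $n=2$ it gives $0=w-hg+O_*(w^2)$, which is the expansion of $h$. Finally, it gives
$$u_y(x,-h)=g+hg+O_*(w^2),\qquad\nabla_xu(x,-h)=\nabla w+O_*(w^{3/2}).$$
Inserting this in \eqref{fb} yields the expansion of $g$.\qed

\pf{Proof of Theorem \ref{t1}} Items 1 and 2 follow from Lemma \ref{lip} and Propositions \ref{thin} and \ref{layer}, as $w\leq K^2|x|^2$. The functions $w$, $h$ and $g-1$ are $O_*(w)$. So they vanish to second order on $\partial\Omega$ and have bounded second derivatives in $\Omega$, and their extensions by zero are $C^{1,1}$. Since $\Delta w=0$ almost everywhere on $\{w=0\}$, item 3 follows.

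For the last assertion, we must bound from below a scale $\rho\leq1/(16K^2)$ at which $u$ is thin. Take a sequence of minimisers with uniform bounds, all vanishing at $0$. By Lemma \ref{lip} a subsequence converges locally uniformly, and the traces converge in $C^1_{loc}$. The limit $u$ is a minimiser in smaller half balls, by interpolation in a thin shell. By the proof of Proposition \ref{thin}, $u_\rho$ is as small as we like in $B_4^-$ for some small $\rho$. By nondegeneracy, all the terms of the subsequence are eventually thin at this scale. This gives the lower bound.\qed

\section{Smoothness up to $\partial\Omega$, analyticity of $\partial\Omega$}
Theorem \ref{t1} allows us to use (D), which gives item 2 of Theorem \ref{t2}. We now work near regular points. There $w\in C^2(\overline\Omega)$ and $D^2w=\nu\otimes\nu$ on $\partial\Omega$, where $\nu$ is the unit normal. So $w$ is comparable to $d^2$, with $d=\mathrm{dist}(x,\partial\Omega)$.

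\begin{lm}\label{smooth}
Near a regular point, $\partial\Omega$ is $C^\infty$, the functions $w$, $h$, $g$ are $C^\infty$ in $\overline\Omega$, and all the derivatives of $u$ are bounded in $\{u>0\}$.
\end{lm}
{\sc Proof.} For $\gamma\in\RR$, let $\cA^\gamma$ be the class of functions such that $|D^jf|\leq C_j(1+d^{\gamma-j})$ for all $j\geq0$. Differentiation maps $\cA^\gamma$ into $\cA^{\gamma-1}$, and a function that is $O_*(w^k)$ lies in $\cA^{2k}$. For $\gamma>0$, smooth functions of elements of $\cA^\gamma$ lie in $\cA^\gamma$. If $\gamma$ is also not an integer, $\cA^\gamma\subset C^\gamma(\overline\Omega)$. The Leibniz formula shows that
\begin{equation}\label{prod}
f\in\cA^{\gamma+2},\quad f=O_*(w),\quad\tilde f\in\cA^\beta\quad\Longrightarrow\quad f\tilde f\in\cA^{\min(\gamma+2,\,\beta+2)}.
\end{equation}

We know that $g\in\cA^{3/2}$. Assume that $g\in\cA^\gamma$ near every regular point, for a half-integer $\gamma\geq3/2$. By (D), $w\in C^{\gamma+2}(\overline\Omega)$. Interior estimates for $\Delta w=g$ in balls of radius $d/2$, after subtracting a Taylor polynomial, give $w\in\cA^{\gamma+2}$.

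Take $n>\gamma+2$, and set $\theta=h/w$. The condition $u(x,-h)=0$ and \eqref{taylor} give
\begin{equation}\label{theta}
\theta g-\sum_{j=2}^{n-1}a_j\theta^j=1+O_*(w^{n/2}),\qquad a_j=\frac{(-1)^j}{j!}w^{j-1}\partial_y^ju(x,0).
\end{equation}
By \eqref{traces}, $\partial_y^ju(\cdot,0)\in\cA^{\gamma-j+1}$. So $a_j\in\cA^{\gamma+1}$, by \eqref{prod}. At $\partial\Omega$ the $a_j$ tend to $0$, while $g$ and $\theta$ tend to $1$. By the implicit function theorem, $\theta$ is a smooth function of $g$, the $a_j$ and the remainder. Hence $\theta\in\cA^\gamma$, and $h=w\theta\in\cA^{\gamma+2}$.

Now use \eqref{taylor} for the first derivatives of $u$. The term of index $j\geq1$ is $h^j$ times a derivative of $g$ of order at most $j$. It lies in $\cA^{\gamma+1}$ by \eqref{prod}, and so does the remainder. Thus $u_y(x,-h)-g$ and $\nabla_xu(x,-h)$ lie in $\cA^{\gamma+1}$. By \eqref{fb}, $g\in\cA^{\gamma+1}$.

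By induction, $g$, $w$, $h$ and $\partial\Omega$ are smooth. Finally, expand any derivative of $u$ in powers of $y$. The coefficients are bounded by \eqref{traces}, and the remainder is bounded by \eqref{main} if the order is high enough.\qed

\pf{Proof of Theorem \ref{t2}} The layer is a smooth cusp, so bounded derivatives of all orders give $u\in C^\infty(\overline{\{u>0\}})$. It remains to prove that $\partial\Omega$ is analytic. Let the origin be a regular point, with inner normal $e_N$. We use a partial hodograph transform, in the spirit of \cite{KN}, applied to $Z=\sqrt{2v}$, where $v=u-y$.

Let $\sigma$ denote various smooth functions. The function $v(x,-th(x))$ is smooth on $\overline\Omega\times[0,1]$. It equals $w+O(d^4)$, because $v_y=O(d^2)$ in the layer; so it equals $w+d^4\sigma(x,t)$. As $2w/d^2$ is smooth and equal to $1$ on $\partial\Omega$, the variable $s=-y/v$ satisfies $s=t(1+d^2\sigma)$. Hence
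$$Z=\sqrt{2w(x)}+d^3\sigma(x,s)$$
is smooth in $(x,s)$, with $\nabla_xZ=e_N$ at $x=0$. We solve $Z=z$ for $x_N$, and note that $y=-sz^2/2$. This gives
\begin{equation}\label{Psi}
x_N=\Psi(x',z,y)=\Psi_0(x',z)+z^3\sigma\Bigl(x',z,-\frac{2y}{z^2}\Bigr),\qquad-\frac{z^2}2<y<0,
\end{equation}
where $\Psi_0$ is smooth up to $\{z=0\}$, $\Psi_0(0)=0$ and $\nabla\Psi_0(0)=e_z$.

In these variables $dx_N=\Psi_zdz$, $2w=z^2$ on the plane, and
$$|\nabla v|^2=z^2\,\frac{1+|\nabla_{x'}\Psi|^2+\Psi_y^2}{\Psi_z^2},\qquad|\nabla w|^2=z^2\,\frac{1+|\nabla_{x'}\Psi|^2}{\Psi_z^2}.$$
So \eqref{Jv} is the energy of setting (II) with $\ell=1$, and $\Psi$ is a critical point. The function $\Psi^\ell(X)=\Psi(\ell X)/\ell$ is then a critical point in setting (II) with parameter $\ell$.

The gradient of the last term of \eqref{Psi} is $z$ times a smooth function of $(x',z,s)$. Hence $\|\Psi^\ell-z\|\leq C\ell$, and all the tangential derivatives of $\Psi^\ell$ have finite norm. For small $\ell$, Lemma \ref{an} shows that $\Psi_0(\cdot,0)$ is analytic. Its graph is $\partial\Omega$.\qed

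\section{The global problem}
We need one more consequence of Proposition \ref{layer}.
\begin{lm}\label{small}
For every $R\in(0,1]$ there is $\lambda_R>0$ such that a minimiser in $B_R^-$, with $J(u)\leq1$ and $u\leq\lambda_R$, satisfies $w(0)=0$.
\end{lm}
{\sc Proof.} Lemma \ref{lip} holds in $B_R^-$, with constants depending on $R$. Fix a small $\rho$ accordingly. If $\lambda_R$ is small, $u$ is thin at scale $\rho$ by nondegeneracy, and Proposition \ref{layer} gives $\Delta w\geq1/2$ in $\Omega\cap B^N_{\rho/2}$. If $w(0)>0$, the maximum principle for $w-|x|^2/(4N)$ gives $\sup w\geq\rho^2/(16N)$. This is false for small $\lambda_R$.\qed

\pf{Proof of Theorem \ref{t3}} By truncation we may work with $0\leq u\leq\max\varphi$. Such functions are bounded in $H^1(\RR^{N+1}_-)$ in terms of $J(u)$, so minimisers exist, and one of them maximises $\int ue^{-|X|}$. It is the largest one, because
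$$J(\max(u,\tilde u))+J(\min(u,\tilde u))=J(u)+J(\tilde u).$$
Near a point where $\varphi<0$, it is a minimiser in the sense of Section 1.

The function $u$ is locally Lipschitz, and $w\in C^1$, also near the obstacle. To see it, choose $\phi$ in the proof of Lemma \ref{lip} so that $w+\phi-\varphi$ is harmonic. The constraint is preserved. The extra term $2\int\phi\Delta\varphi$ is $O(r^{N/2+1}\|\nabla\phi\|_{L^2})$, so \eqref{camp} still holds. The iteration gains a harmless term $Cr^N$, and the rest of the Lipschitz estimate does not change the trace.

If $w(x_0)=\varphi(x_0)=0$, then $\nabla\varphi(x_0)=\nabla w(x_0)=0$, which concavity forbids. So $\{\varphi\geq0\}\subset\Omega$. At infinity the local energy and the local $L^2$ norm tend to $0$. Thus $u\to0$ uniformly along the plane by Lemma \ref{lip}, and $\Omega$ is bounded by Lemma \ref{small}.

We obtain the cone of monotonicity of \cite{CRT} by polarisation \cite{BS}. Let $\{x\cdot e<t\}$ be a half space containing $\{\varphi>0\}$, and let $\hat u$ be the reflection of $u$ across its boundary. The function equal to $\max(u,\hat u)$ in this half space, and to $\min(u,\hat u)$ outside, is admissible and has the same energy as $u$. So it is at most $u$, and $\hat u\leq u$ in the half space. It follows that $w$ is nonincreasing in the direction $e$ in the region where $x\cdot e>\max_{\{\varphi\geq0\}}x\cdot e$.

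A point $x_0\in\partial\Omega$ lies outside the compact convex set $\{\varphi\geq0\}$, so it lies in this region for an open set of directions $e$. Hence $w$ vanishes on a cone with vertex $x_0$, and $x_0$ is regular. Theorem \ref{t2} now gives item 1.

\smallskip Let $N=1$. We first show that the Taylor series of $h$ at a regular point is the same for all solutions, if the point is put at $0$ with $\Omega$ on its right. Consider two solutions, and suppose that $g_1-g_2=O(x^k)$; this is true for $k=1$. Then $w_1-w_2=O(x^{k+2})$. In \eqref{theta}, with $n$ large, the coefficients $a_j$ differ by $O(x^{k+1})$. So $\theta_1-\theta_2=O(x^k)$ and $h_1-h_2=O(x^{k+2})$. The terms $h^jg^{(i)}$ of \eqref{taylor}, with $i\leq j$ and $j\geq1$, then differ by $O(x^{k+1})$, and so do the derivatives $w_1'$, $w_2'$. By \eqref{fb}, $g_1-g_2=O(x^{k+1})$. The claim follows by induction.

If this common series diverges, item 2 holds. Suppose that it converges, with sum $h_*$. By the Cauchy--Kovalevskaya theorem, there is a harmonic function $U$ in a square $(-\rho_*,\rho_*)^2$, with $U=0$, $|\nabla U|=1$ and $U_y>0$ on the curve $y=-h_*(x)$. If the function $h$ of a solution is analytic at $0$, then $u=U$ in the layer near $0$, by uniqueness in the Cauchy problem. If this ever happens, $U(x,0)\sim x^2/2$, and we may reduce $\rho_*$ so that $U(\cdot,0)$ is increasing on $(0,\rho_*)$. Neither $U$ nor $\rho_*$ depends on the solution.

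Take $\varphi=\lambda-x^2$. The competitor $(\tilde w+y)^+$, with $\tilde w=\min(\lambda,(2\lambda-\sqrt\lambda|x|)^+)$, shows that $J(u)\to0$ as $\lambda\to0$. Moreover $u\leq\lambda$. The largest minimiser is even, and $w$ is monotone on each side of the obstacle, so $\Omega=(-x_\lambda,x_\lambda)$. By Lemma \ref{small}, $x_\lambda<\rho_*/2$ for small $\lambda$.

Suppose that $h$ is analytic at $-x_\lambda$. The function $u$ is positive, hence harmonic, in a connected one-sided neighbourhood of $\Omega$. By unique continuation, $w(x)=U(x+x_\lambda,0)$ in the whole of $\Omega$. So $w$ is increasing in $\Omega$, which contradicts $w(x_\lambda)=0$.\qed

\end{document}
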